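# A short proof that Hilbert volume entropy is twice the approximability in dimensions two and three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vernicos proved that the volume entropy of a Hilbert geometry is at least twice the approximability of the underlying convex body, with equality in dimensions two and three. We give a short, self-contained proof of the whole theorem. One inequality follows from a maximal packing. The other follows from Euler's formula and the integral of $1/(x_1\cdots x_n)$ over a cube. We also show that equality can fail in every dimension $n\ge4$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a nonempty bounded open convex set with closure $K$. We write $\|\cdot\|$ for the Euclidean norm, $B$ for its closed unit ball, and $|\cdot|$ for Lebesgue measure.

If $a,p,q,b$ lie in this order on a line, with $p,q\in\Omega$ and $a,b\in\partial\Omega$, the Hilbert distance is
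$$
d(p,q)=\frac12\ln\frac{\|q-a\|\,\|p-b\|}{\|p-a\|\,\|q-b\|}.
$$
Its Finsler norm is $F(x,v)=\frac12(1/t^++1/t^-)$, where $t^\pm>0$ are given by $x\pm t^\pm v\in\partial\Omega$. The Busemann volume $\operatorname{Vol}$ has density $|B|/|\beta(x)|$, where $\beta(x)=\{v:F(x,v)<1\}$.

Let $B_\Omega(o,R)$ be the metric ball of radius $R$ about a point $o\in\Omega$. Let $N(\varepsilon)$ be the least number of vertices of a polytope at Hausdorff distance less than $\varepsilon$ from $K$. The lower *volume entropy* and lower *approximability* are
$$
\underline{\operatorname{Ent}}(\Omega)=\liminf_{R\to\infty}\frac{\ln\operatorname{Vol}B_\Omega(o,R)}{R},
\qquad
\underline a(\Omega)=\liminf_{\varepsilon\to0}\frac{\ln N(\varepsilon)}{\ln(1/\varepsilon)}.
$$
The upper versions $\overline{\operatorname{Ent}}$ and $\overline a$ are defined with $\limsup$. Approximability was introduced by Schneider and Wieacker [SW].

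**Theorem 1** (Vernicos [V]). *For every bounded open convex set $\Omega\subset\mathbb R^n$,*
$$
2\underline a(\Omega)\le\underline{\operatorname{Ent}}(\Omega)
\qquad\text{and}\qquad
2\overline a(\Omega)\le\overline{\operatorname{Ent}}(\Omega).
$$
*Both inequalities are equalities if $n=2$ or $n=3$.*

### Previous proofs

I know of two proofs of Theorem 1.

The original proof [V] bounds the entropy from above through areas of spheres. It uses:

- monotonicity of the Holmes–Thompson area, which comes from a Crofton formula of Álvarez Paiva and Fernandes;
- Berck's theorem on the minimality of flats;
- the co-area inequalities and spherical entropy of Berck, Bernig and Vernicos;
- a bi-Lipschitz model for the Hilbert geometry of a square.

Its lower bound uses metric projections onto hyperplanes, the Borsuk–Ulam theorem, approximation by strictly convex bodies, and an earlier uniform estimate for volumes of balls.

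Vernicos and Walsh [VW] later proved that in every dimension the entropy is twice the *flag* approximability, in which maximal flags are counted instead of vertices. Together with Euler's formula this implies Theorem 1. Their upper bound again uses area monotonicity, minimality of flats and the co-area inequalities, now inside an induction on the dimension. Their lower bound uses the cap-covering and witness–collector construction of Arya, da Fonseca and Mount [AFM1].

### What is new

The proof below uses none of these tools. Its only inputs are the definitions, elementary facts about support functions, and Euler's formula.

The main simplification is Lemma 3, which replaces all of the Finsler area theory. We enlarge each cone of a triangulated polytope to a simplex inside $K$ in which the base point has *fixed* barycentric coordinates. The required volume is then bounded by an explicit integral, uniformly in the shape of the cone. For the lower bound, we test a maximal packing against one affine function at a time, which removes the projections and the topology.

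Several ideas are borrowed. The overall plan, with a packing for one inequality and an approximating polytope and Euler's formula for the other, is that of [V]. Comparison with inscribed simplices is used in [VW] to find the asymptotic volume of a fixed polytope, where no uniformity is needed. The sets we pack are Macbeath regions [M], and maximal packings of them go back to Ewald, Larman and Rogers [ELR]. They are used to build approximating polytopes in [AFM1, AFM2, AM1]. Their relation to Hilbert geometry, including the comparison behind (1) below, appears in [VW, AbM, AM2]. We prove the few facts about them that we need.

Sections 2–4 contain the complete proof of Theorem 1. Section 5 is a supplement showing that the restriction to $n\le3$ in the equality statement is necessary.

## 2. Reformulation

Translations and dilations do not change the quantities in Theorem 1. So assume that $o=0$ and
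$$
\rho B\subset K\subset B\qquad\text{for some }0<\rho\le1 .
$$
For $0<\varepsilon<1$, $x\in\Omega$ and Borel sets $A\subset\Omega$, put
$$
K_\varepsilon=(1-\varepsilon)K,\qquad
M(x)=\{v: x+v\in K\text{ and }x-v\in K\},\qquad
\mu(A)=\int_A\frac{dx}{|M(x)|}.
$$
We work with two quantities:

- $V(\varepsilon)=\mu(K_\varepsilon)$. It is finite because $M(x)\supset\varepsilon\rho B$ for $x\in K_\varepsilon$.
- $\nu(\varepsilon)$, the least number of vertices of a polytope $P$ with $K_\varepsilon\subset P\subset K$.

We shall prove the following quantitative form of Theorem 1.

**Theorem 2.** *Let $0<\varepsilon<1/6$.*

*(a) In every dimension, $\ \nu(6\varepsilon)\le 3^n\,V(\varepsilon)$.*

*(b) If $n=2$ or $3$, then $\ V(\varepsilon)\le 6\,\nu(\varepsilon/2)\,\Bigl(\ln\dfrac{4n}{\rho\varepsilon}\Bigr)^n$.*

**Deduction of Theorem 1.** We make three routine comparisons.

*Measures.* The set $M(x)$ is the unit ball of the norm $v\mapsto\max(1/t^+,1/t^-)$, which lies between $F(x,\cdot)$ and $2F(x,\cdot)$. Hence $|M(x)|\le|\beta(x)|\le2^n|M(x)|$, and
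$$
2^{-n}|B|\,\mu\le\operatorname{Vol}\le|B|\,\mu. \tag{1}
$$

*Balls.* Write a nonzero $x\in\Omega$ as $(1-t)b$ with $b\in\partial K$ and $0<t<1$. The other end of the chord through $0$ and $b$ is $-sb$ with $s\ge\rho$. Therefore
$$
\frac1t\le e^{2d(0,x)}=\frac{s+1-t}{st}<\frac{2}{\rho t}.
$$
For large $R$ and $\varepsilon=e^{-2R}$, this gives
$$
K_{2\varepsilon/\rho}\subset B_\Omega(0,R)\subset K_\varepsilon. \tag{2}
$$

*Polytopes.* Let $h_K(u)=\max_{x\in K}\langle u,x\rangle$ denote the support function. A polytope between $K_\varepsilon$ and $K$ is at Hausdorff distance at most $\varepsilon$ from $K$. Conversely, if $P$ is at distance less than $\rho\varepsilon/2$ from $K$, then $|h_P-h_K|\le\frac\varepsilon2h_K$, so $(1+\frac\varepsilon2)^{-1}P$ lies between $K_\varepsilon$ and $K$. Thus
$$
N(2\varepsilon)\le\nu(\varepsilon)\le N(\rho\varepsilon/2). \tag{3}
$$

By (1)–(3),
$$
\underline{\operatorname{Ent}}(\Omega)=2\liminf_{\varepsilon\to0}\frac{\ln V(\varepsilon)}{\ln(1/\varepsilon)},
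\qquad
\underline a(\Omega)=\liminf_{\varepsilon\to0}\frac{\ln \nu(\varepsilon)}{\ln(1/\varepsilon)}, \tag{4}
$$
and likewise for the upper limits. These limits are unchanged if the argument of $V$ or $\nu$ is multiplied by a constant. They are also unchanged if $V$ or $\nu$ is multiplied by a constant or by a power of $\ln(1/\varepsilon)$. So (a) gives the two inequalities of Theorem 1, and (b) gives the reverse inequalities for $n=2,3$. ∎

## 3. Proof of Theorem 2(a)

For $u\ne0$ let
$$
f_u(x)=1-\frac{\langle u,x\rangle}{h_K(u)}.
$$
These affine functions are nonnegative on $K$. Moreover, $K_t=\{x:f_u(x)\ge t\text{ for all }u\}$, and the minimum of each $f_u$ on $K_t$ is exactly $t$.

For $x\in\Omega$ consider the Macbeath region $E(x)=x+\frac12M(x)\subset\Omega$. Let $y=x+\frac12v$ be one of its points, with $v\in M(x)$. The inequalities $f_u(x\pm v)\ge0$ give
$$
\tfrac12f_u(x)\le f_u(y)\le\tfrac32f_u(x). \tag{5}
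$$
Also, if $w\in M(y)$, then
$$
x\pm\tfrac23w=\tfrac23(y\pm w)+\tfrac13(x-v)\in K .
$$
Hence $M(y)\subset\frac32M(x)$ for every $y\in E(x)$, and so
$$
\mu(E(x))\ge\frac{|\frac12M(x)|}{|\frac32M(x)|}=3^{-n}. \tag{6}
$$

If $x\in K_{2\varepsilon}$, then $E(x)\subset K_\varepsilon$ by (5). By (6), a set $X\subset K_{2\varepsilon}$ whose regions $E(x)$ are pairwise disjoint therefore has at most $3^nV(\varepsilon)$ points. Take a maximal such set, and let $P=\operatorname{conv}X\subset K$.

Given $u\ne0$, choose $z\in K_{2\varepsilon}$ with $f_u(z)=2\varepsilon$. By maximality, $E(z)$ shares a point $y$ with $E(x)$ for some $x\in X$. By (5),
$$
f_u(x)\le2f_u(y)\le3f_u(z)=6\varepsilon .
$$
It follows that $h_P(u)\ge(1-6\varepsilon)h_K(u)$. As $u$ is arbitrary, $K_{6\varepsilon}\subset P$. Thus $\nu(6\varepsilon)\le\#X\le3^nV(\varepsilon)$. ∎

## 4. Proof of Theorem 2(b)

The following lemma holds in every dimension.

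**Lemma 3.** *Let $v_1,\dots,v_n\in K$ be linearly independent, and let $T=\operatorname{conv}\{0,v_1,\dots,v_n\}$. For $0<t<1$,*
$$
\mu\bigl((1-t)T\bigr)\le\frac{(n+1)!}{2^n}\Bigl(\ln\frac{2n}{\rho t}\Bigr)^n .
$$

*Proof.* Put
$$
v_0=-\frac\rho n\,(v_1+\dots+v_n)\in\rho B\subset K .
$$
Then $S=\operatorname{conv}\{v_0,\dots,v_n\}$ is an $n$-simplex contained in $K$. Let $\lambda_0,\dots,\lambda_n$ be its barycentric coordinates. Those of the origin are
$$
\frac1{1+\rho}\Bigl(1,\frac\rho n,\dots,\frac\rho n\Bigr),
$$
and each is at least $\rho/(2n)$. In particular $T\subset S$. For $y\in T$ and every $i$,
$$
\lambda_i\bigl((1-t)y\bigr)=(1-t)\lambda_i(y)+t\lambda_i(0)\ge\delta:=\frac{\rho t}{2n}.
$$
So $(1-t)T$ is covered by the $n+1$ sets
$$
A_j=\{x:\ \delta\le\lambda_i(x)\le\lambda_j(x)\text{ for all }i\},\qquad j=0,\dots,n.
$$

We bound $\mu(A_0)$; the other sets are treated in the same way after relabelling the vertices. The measure $dx/|M(x)|$ can be computed in any affine coordinates, since the Jacobian cancels. Use the coordinates $x_i=\lambda_i$ for $1\le i\le n$, with coordinate vectors $e_i$. In them,
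$$
S=\{x:\ x_1,\dots,x_n\ge0,\ \ \lambda_0=1-x_1-\dots-x_n\ge0\}.
$$
For $x\in A_0$ we have $x_i\le\lambda_0(x)$, so both points $x\pm x_ie_i$ lie in $S\subset K$. The convex set $M(x)$ therefore contains the cross-polytope with vertices $\pm x_ie_i$, whose volume is $2^nx_1\cdots x_n/n!$. Since $A_0\subset[\delta,1]^n$,
$$
\mu(A_0)\le\frac{n!}{2^n}\int_{[\delta,1]^n}\frac{dx_1\cdots dx_n}{x_1\cdots x_n}
=\frac{n!}{2^n}\Bigl(\ln\frac1\delta\Bigr)^n .
$$
Summing over the $n+1$ sets proves the lemma. ∎

Now let $n=2$ or $3$. Choose a polytope $P$ with $m=\nu(\varepsilon/2)$ vertices such that $K_{\varepsilon/2}\subset P\subset K$. The origin lies in its interior.

If $n=2$, then $\partial P$ consists of $m$ segments. If $n=3$, cut each facet into triangles by diagonals. The resulting numbers $e$ of edges and $k$ of triangles satisfy $m-e+k=2$ and $3k=2e$, so $k=2m-4$.

In either case, taking cones from the origin writes $P$ as a union of at most $2m$ simplices $T$ of the form in Lemma 3. Furthermore,
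$$
K_\varepsilon\subset(1-\tfrac\varepsilon2)^2K\subset(1-\tfrac\varepsilon2)P=\bigcup_T(1-\tfrac\varepsilon2)T .
$$
Apply Lemma 3 with $t=\varepsilon/2$. Since $(n+1)!/2^n\le3$ for $n=2,3$, we obtain
$$
V(\varepsilon)\le 6m\Bigl(\ln\frac{4n}{\rho\varepsilon}\Bigr)^n .
$$
This completes the proof of Theorem 2, and hence of Theorem 1. ∎

**Remark.** The restriction on the dimension was needed only to count the simplices. In any dimension, the barycentric subdivision of $\partial P$ has one $(n-1)$-simplex for each maximal flag of $P$, and (3) also holds when flags are counted. So the same argument proves one half of the theorem of [VW]: the entropy is at most twice the flag approximability.

## 5. Equality can fail in every dimension $n\ge4$

The following example is modelled on a familiar polytope. The convex hull of two centred regular $m$-gons in orthogonal planes of $\mathbb R^4$ has $2m$ vertices but $m^2$ facets.

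**Proposition 4.** *Let $n\ge4$ and $\Omega=\{(x,y)\in\mathbb R^2\times\mathbb R^{n-2}:\|x\|+\|y\|<1\}$. Then*
$$
2\overline a(\Omega)\le n-3<n-2\le\underline{\operatorname{Ent}}(\Omega).
$$

*Proof.* Let $0<\varepsilon<1/8$. In the unit spheres of $\mathbb R^2$ and $\mathbb R^{n-2}$, choose maximal sets $U$ and $W$ whose points are at mutual distance at least $4\sqrt\varepsilon$. By comparing areas of spherical caps, $\#U$ is of order $\varepsilon^{-1/2}$ and $\#W$ is of order $\varepsilon^{-(n-3)/2}$.

By maximality, every unit vector of $\mathbb R^2$ has inner product at least $1-8\varepsilon$ with some point of $U$. So $\operatorname{conv}U$ contains the centred ball of radius $1-8\varepsilon$ in $\mathbb R^2$. The same holds for $W$ in $\mathbb R^{n-2}$. As $K$ is the convex hull of the unit balls of the two factors,
$$
\nu(8\varepsilon)\le\#U+\#W=O\bigl(\varepsilon^{-(n-3)/2}\bigr).
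$$

For $q\in U\times W$ put $p_q=\frac{1-\varepsilon}2\,q\in K_\varepsilon$. Since $h_K(q)=1$ and $\|q\|^2=2$, we have, for $q,q'\in U\times W$,
$$
f_q(p_{q'})=\varepsilon+\frac{1-\varepsilon}{4}\,\|q-q'\|^2 .
$$
For $q'\ne q$ this exceeds $3\varepsilon=3f_q(p_q)$. By (5), the regions $E(p_q)$ are therefore pairwise disjoint, and they lie in $K_{\varepsilon/2}$. By (6),
$$
V(\varepsilon/2)\ge3^{-n}\,\#U\,\#W\ge c\,\varepsilon^{-(n-2)/2}
$$
for some $c>0$ depending only on $n$. Both claims now follow from (4) and its version for upper limits. ∎

Vernicos and Walsh [VW] raise the question of which equalities hold between the vertex, facet, face and flag approximabilities. Combined with their theorem that the entropy is twice the flag approximability, Proposition 4 shows that the vertex and flag approximabilities can differ in every dimension $n\ge4$.
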